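\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{theorem}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bK}{\overline{K}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\tfp}{\tilde{\mathfrak p}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Gal}{Gal}
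\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}

\title{Simultaneous periods of rational maps modulo primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\varphi$ be a rational map of degree $d\geq 6$ over a number field
$K$, with $2d-2$ distinct critical values. We show that, outside
finitely many forward orbits, any finite collection of nonperiodic
points of $\bP^1(K)$ remains nonperiodic modulo a positive proportion of
the primes of $K$. For these maps, and up to those orbits, this answers
a question of Benedetto, Ghioca, Hutz, Kurlberg, Scanlon, and Tucker. We
also make their random model rigorous in large degree. As a consequence,
the proportion of endomorphisms of $\bP^3$ over $\bQ$ that satisfy the
Dynamical Mordell-Lang Conjecture at every rational point tends to $1$
as the degree grows.
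\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $K$ be a number field and let $\varphi\in K(t)$ have degree at
least~2. We write $\varphi^m$ for its $m$-th iterate. A point
$\alpha\in\bP^1(\bK)$ is \emph{periodic} if it is fixed by some iterate
$\varphi^m$ with $m\geq 1$. It is \emph{preperiodic} if its \emph{forward
orbit} $\{\varphi^m(\alpha):m\geq 0\}$ is finite, and \emph{wandering}
otherwise.

Benedetto, Ghioca, Hutz, Kurlberg, Scanlon, and Tucker
\cite[Corollary~1.2]{Periods} proved that a nonperiodic point of
$\bP^1(K)$ stays nonperiodic modulo a positive density set of primes.
Their main theorem treats finitely many points at once, provided that at
most one of them is wandering. They asked \cite[Question~6.1]{Periods}
whether two arbitrary nonperiodic points can be kept nonperiodic modulo
the same primes.

They noted that the answer is yes when one point lies in the orbit of
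the other, and in certain cases covered by the density zero theorems of
Jones \cite{Jones}. Recently Y.~Zhang \cite{Zhang} handled any finite set
of \emph{critical} points, using inertia at attracting cycles. Our first
result concerns points in arbitrary position, for the following class of
maps.

\begin{definition}\label{generic}
A rational map of degree $d$ is \emph{generic} if either
\begin{enumerate}
\item[(a)] $d\geq 6$ and it has $2d-2$ distinct critical values; or
\item[(b)] it is a polynomial, $d\geq 10$, and it has $d-1$ distinct
finite critical values.
\end{enumerate}
\end{definition}

These conditions define Zariski open dense subsets of the spaces of
rational maps and of polynomials of degree $d$. They involve no
hypothesis on the reduction of the map at any place.

\begin{theorem}\label{nicer main}
Let $K$ be a number field and let $\varphi\in K(t)$ be generic. There is
a finite set $\cE\subseteq\bP^1(K)$ with the following property. Let
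$\alpha_1,\dots,\alpha_r\in\bP^1(K)$ be nonperiodic points, none of which
lies in the forward orbit of a point of $\cE$. Then there is a positive
density set of primes $\fp$ of $K$ such that no $\alpha_j$ is periodic
modulo $\fp$.
\end{theorem}

The set $\cE$ does not depend on $r$. Hilbert irreducibility bounds the
density of bad primes for a single typical point, but such bounds cannot
be added up over arbitrarily many points. Instead, we use Faltings'
theorem to attach a nonabelian simple Galois group to all but finitely
many points. Two such extensions either coincide or are independent, and
this lets us find one Galois element that serves every point at once.

Theorem~\ref{nicer main} is a case of Theorem~\ref{main theorem}, which
allows several maps and also allows a prescribed point to be included.
The latter feature gives the following.

\begin{cor}\label{two points}
Let $\varphi\in K(t)$ be generic, and let $\gamma_1\in\bP^1(K)$ be any
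nonperiodic point. For every nonperiodic $\gamma_2\in\bP^1(K)$ outside
finitely many forward orbits, there is a positive density set of primes
modulo which neither $\gamma_1$ nor $\gamma_2$ is periodic. In
particular, only $O(\log\log H)$ points $\gamma_2$ of multiplicative
height at most $H$ are excluded.
\end{cor}

The motivation for \cite{Periods} was the Dynamical Mordell-Lang
Conjecture. We say that an endomorphism $\Phi$ of $\bP^N$ has the
\emph{Mordell-Lang property} at a point $x$ if, for every closed
subvariety $V\subseteq\bP^N_{\bC}$, the set $\{n\geq 0:\Phi^n(x)\in V\}$
is a finite union of arithmetic progressions. Single integers count as
progressions.

The conjecture asserts that this property always holds in characteristic
zero. It has been proved for \'etale maps \cite{BGT}, for polynomial maps
of the affine plane \cite{XiePlane}, and for split maps \cite{Zhang}. On
$\bP^N$ it is known for very general complex maps \cite{Fa} and for lifts
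of Frobenius \cite{XieFrob}. The former result says nothing about maps
defined over $\bQ$, and the latter requires a strong congruence
condition. Our second result covers almost all maps over $\bQ$ of large
degree in dimensions three and four. Densities of maps are defined in
Section~\ref{terminology}.

\begin{theorem}\label{DML main}
Let $K$ be a number field.
\begin{enumerate}
\item The endomorphisms of $\bP^3_{\bQ}$ of degree $d$ that have the
Mordell-Lang property at every point of $\bP^3(K)$ have lower density
tending to $1$ as $d\to\infty$. For $K=\bQ$, this lower density is
$1-O(1/\log d)$.
\item Fix $x\in\bP^4(K)$. The endomorphisms of $\bP^4_{\bQ}$ of degree
$d$ that have the Mordell-Lang property at $x$ have lower density tending
to $1$ as $d\to\infty$.
\end{enumerate}
\end{theorem}

The proof shows that the random model of \cite[Section~5]{Periods}
becomes exact at primes that are small compared with the degree.

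Both theorems fall short of the full problems. We cannot remove the
exceptional orbits from Theorem~\ref{nicer main}, and our proof does not
determine them effectively. Theorem~\ref{DML main} does not give density
$1$ in any fixed degree, and its method stops at the dimensions stated.

Section~\ref{terminology} fixes notation and lists the results that we
quote. Section~\ref{main} contains Theorem~\ref{main theorem} and its
proof, and Section~\ref{apply} derives its consequences.
Theorem~\ref{DML main} is proved in Section~\ref{higher}, and
Section~\ref{questions} describes what remains open.

\section{Notation and terminology}\label{terminology}

Write $G_L=\Gal(\bK/L)$ for a subfield $L\subseteq\bK$ finite over $K$.
For a prime $\fp$ of $K$, let $k_\fp$ be the residue field, and let
$\tfp$ denote a prime of $\bK$ above $\fp$. Reduction modulo $\tfp$ maps
$\bP^1(\bK)$ onto $\bP^1(\overline{k}_\fp)$, and we denote it by a bar.

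A map $\varphi\in K(t)$ has good reduction $\varphi_\fp$ at all but
finitely many $\fp$. At such a prime,
$\overline{\varphi(x)}=\varphi_\fp(\bar x)$, and
\begin{equation}\label{preimages}
\varphi_\fp^{-n}(\bar x)=\overline{\varphi^{-n}(x)}
\qquad\text{for all } x\in\bP^1(\bK) \text{ and } n\geq 0.
\end{equation}
We say that $x$ is \emph{periodic modulo} $\tfp$ if $\bar x$ is periodic
for $\varphi_\fp$. A preperiodic point that is not periodic is
nonperiodic modulo every $\tfp$ not lying over a certain finite set of
primes of $K$. Indeed, reduction at all other primes is injective on its
finite orbit.

By Northcott's theorem and the theory of canonical heights
\cite[Chapter~3]{Silverman}, only finitely many points of $\bP^1(K)$ are
preperiodic. For the same reason, each point has only finitely many
$K$-rational iterated preimages. We also use the Chebotarev density
theorem and the following two results.

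\begin{theorem}[Faltings \cite{Faltings}]\label{faltings}
A smooth projective geometrically connected curve of genus at least $2$
over a number field $L$ has finitely many $L$-rational points.
\end{theorem}

\begin{theorem}[Poonen \cite{PoonenInterp}]\label{interp}
Let $p\geq 3$, and let $f\in\bZ_p\langle Y_1,\dots,Y_N\rangle^N$ be a
tuple of restricted power series with $f(Y)\equiv Y\pmod p$. Then there
is $g\in\bZ_p\langle Y_1,\dots,Y_N,z\rangle^N$ with $g(Y,n)=f^n(Y)$ for
all integers $n\geq 0$.
\end{theorem}

An endomorphism of $\bP^N_{\bQ}$ of degree $d$ is given by a tuple
$F=(F_0,\dots,F_N)$ of forms of degree $d$ in $N+1$ variables with
integer coefficients. The \emph{density} of a set of such tuples is the
limit, as $B\to\infty$, of its proportion among the tuples with all
coefficients in $[-B,B]$. Lower and upper densities are defined
similarly. The tuples that do not define morphisms lie on the resultant
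hypersurface, so they have density zero.

\section{Proof of main result}\label{main}

Here is the general form of Theorem~\ref{nicer main}.

\begin{theorem}\label{main theorem}
Let $K$ be a number field, and let $\varphi_1,\dots,\varphi_g\in K(t)$ be
generic. Let $\cB$ be a finite, possibly empty, set of pairs
$(\psi,\beta)$, where $\psi\in K(t)$ is any map of degree at least $2$
and $\beta\in\bP^1(K)$. Assume that there are infinitely many primes of
$K$ modulo which $\beta$ is not $\psi$-periodic for any
$(\psi,\beta)\in\cB$.

Then there are finite sets $\cE_i\subseteq\bP^1(K)$ of
$\varphi_i$-wandering points with the following property. For each $i$,
let $\cA_i\subseteq\bP^1(K)$ be a finite set that does not meet the
forward $\varphi_i$-orbit of any point of $\cE_i$, and let
$\cT_i\subseteq\bP^1(K)$ be a finite set of $\varphi_i$-wandering points.
Then there are an integer $M$ and a positive density set of primes $\cP$
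of $K$ such that, for all $\fp\in\cP$,
\begin{enumerate}
\item $\varphi_i^m(\gamma)\not\equiv\alpha\pmod\fp$ for all $i$, all
$\gamma\in\cT_i$, all $\alpha\in\cA_i$, and all $m\geq M$;
\item for each $i$, every nonperiodic point of $\cA_i$ is nonperiodic
modulo $\fp$;
\item $\beta$ is not $\psi$-periodic modulo $\fp$ for any
$(\psi,\beta)\in\cB$.
\end{enumerate}
\end{theorem}

We begin by translating the problem into Galois theory. The next two
lemmas are a form of the argument of \cite[Section~3]{Periods}.

\begin{definition}
Let $\varphi\in K(t)$, and let $\Sigma\subseteq\bP^1(\bK)$ be a finite
$G_K$-stable set. An element $\sigma\in G_K$ \emph{obstructs}
$(\varphi,\Sigma)$ \emph{at depth} $n$ if it fixes no point of
$\varphi^{-n}(\Sigma)$.
\end{definition}

Since $\sigma$ commutes with $\varphi$, it then obstructs
$(\varphi,\Sigma)$ at every greater depth.

\begin{lemma}\label{local to galois}
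Suppose that $\varphi$ has good reduction at $\fp$ and that no point of
$\Sigma$ is periodic modulo $\tfp$. Let $\rho\in G_K$ be a Frobenius
element at $\tfp$. Then $\rho^2$ obstructs $(\varphi,\Sigma)$ at some
depth.
\end{lemma}

\begin{proof}
Let $k'$ be the quadratic extension of $k_\fp$, and let $n=|\bP^1(k')|$.
If $\rho^2$ fixes $x\in\varphi^{-n}(\Sigma)$, then
$\bar x\in\bP^1(k')$. The $n$-th iterate of a self-map of a set with $n$
elements takes only periodic values. Hence $\varphi^n(x)\in\Sigma$ is
periodic modulo $\tfp$, a contradiction.
\end{proof}

\begin{lemma}\label{galois to primes}
Suppose that $\sigma\in G_K$ obstructs each of finitely many pairs
$(\psi_j,\Sigma_j)$ at depth $n$. Then there is a positive density set of
primes $\fp$ of $K$ at which every $\psi_j$ has good reduction and
$$\psi_{j,\fp}^{\,n}\big(\bP^1(k_\fp)\big)\cap\overline{\Sigma}_j=\emptyset
\qquad\text{for all } j.$$
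\end{lemma}

\begin{proof}
The finite sets $W_j=\psi_j^{-n}(\Sigma_j)$ generate a finite Galois
extension $E/K$. Take the primes that are unramified in $E$ and whose
Frobenius class contains $\sigma|_E$. They have positive density by the
Chebotarev density theorem. Discard the finitely many at which some
$\psi_j$ has bad reduction or at which reduction is not injective on some
$W_j$.

Suppose that $z\in\bP^1(k_\fp)$ and
$\psi_{j,\fp}^{\,n}(z)\in\overline{\Sigma}_j$. By \eqref{preimages},
$z=\bar x$ for some $x\in W_j$. Frobenius fixes $z$, so by injectivity it
fixes $x$. But no conjugate of $\sigma$ fixes a point of $W_j$.
\end{proof}

Next we determine the Galois groups of the fibres of a generic map
$\varphi$ of degree $d$. The use of Faltings' theorem for such a purpose
is standard; see, for instance, \cite{Muller}.

The monodromy of $\varphi$ at each critical value is a transposition,
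except at $\infty$ in case~(b), where it is a $d$-cycle. In both cases
the transpositions generate the geometric monodromy group. That group is
transitive, so it is $S_d$. Hence the Galois closure $X\to\bP^1$ of
$\varphi$ over $K$ has group $S_d$, and $X$ is geometrically connected.

\begin{lemma}\label{genus}
Let $H\subseteq S_d$ be a subgroup that is neither $S_d$ nor the
stabilizer of a point. Then $X/H$ has genus at least $2$.
\end{lemma}

\begin{proof}
Let $n=[S_d:H]$, and let $\nu$ be the number of transpositions not in
$H$. The proportion of cosets of $H$ fixed by a given transposition
equals the proportion of transpositions that lie in $H$. So a
transposition has $n\nu/(d(d-1))$ cycles of length two on $S_d/H$. If
$\varphi$ has $s$ critical values with transposition monodromy, the
Riemann--Hurwitz formula gives
\begin{equation}\label{RH}
2g(X/H)-2\;\geq\; n\left(\frac{s\nu}{d(d-1)}-2\right).
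\end{equation}

Declare two letters equivalent if they are equal or if their
transposition lies in $H$. This is an equivalence relation, and $H$
permutes its classes. If the classes have sizes $a_1,a_2,\dots$, then
$\nu=\frac12\sum_j a_j(d-a_j)$. No class has size $d-1$ or $d$.
Otherwise $H$ would contain a point stabilizer, and point stabilizers are
maximal subgroups.

Suppose that all $a_j\leq d-k$, where $2k\leq d$. We claim that
\begin{equation}\label{nu}
\nu\geq k(d-k).
\end{equation}
If some $a_j\geq k$, then $\nu\geq a_j(d-a_j)\geq k(d-k)$. If not, then
$\nu\geq\frac12 d(d-k+1)\geq k(d-k)$.

In case~(a) we have $s=2d-2$, and \eqref{nu} with $k=2$ gives
$\nu\geq 2(d-2)>d$. So the right side of \eqref{RH} is positive.

In case~(b) we have $s=d-1$. If all $a_j\leq d-3$, then
$\nu\geq 3(d-3)>2d$, and again the right side of \eqref{RH} is positive.
Otherwise exactly one class has size $d-2$, and so $H$ lies in a
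conjugate of $H'=S_{d-2}\times S_2$. On two-element subsets, a
transposition has $d-2$ cycles of length two and a $d$-cycle has
$\lfloor d/2\rfloor$ orbits. Therefore
$$2g(X/H')-2=\binom d2-2(d-1)-\lfloor d/2\rfloor>0.$$
Since $X/H$ covers $X/H'$, the lemma follows.
\end{proof}

Call $y\in\bP^1(K)$ \emph{regular} for $\varphi$ if it is not a critical
value and the image of $G_K$ in $\Sym(\varphi^{-1}(y))$ is either the
whole group or the stabilizer of a point. For regular $y$, put
$$\Omega(y)=\varphi^{-1}(y)\setminus\bP^1(K).$$
This set has $d$ or $d-1$ elements, so it has at least five. The group
$G_K$ acts on it through its full symmetric group.

\begin{lemma}\label{regular}
Let $\varphi\in K(t)$ be generic, and let $L/K$ be finite. Then all but
finitely many $y\in\bP^1(K)$ are regular and satisfy
$\varphi^{-1}(y)\not\subseteq\bP^1(L)$.
\end{lemma}

\begin{proof}
Suppose that $y$ is not a critical value, and let $H\subseteq S_d$ be the
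Galois group of its fibre. Then $X/H$ has a $K$-rational point above $y$.
By Lemma~\ref{genus} and Theorem~\ref{faltings}, this happens for only
finitely many nonregular $y$.

If $\varphi^{-1}(y)\subseteq\bP^1(L)$, then $X$ has an $L$-rational point
above $y$. Lemma~\ref{genus} with $H$ trivial shows that $X$ has genus at
least $2$, so $X(L)$ is finite.
\end{proof}

The following lemma is the reason that the number of points plays no
role. It makes no assumption that the fields involved are distinct or
linearly disjoint. It rests on the familiar independence of nonabelian
simple quotients, which goes back to Hall \cite{Hall}.

\begin{lemma}\label{derangement}
Let $L/K$ be a finite Galois extension, and let $\rho\in G_K$. Let
$\Omega_1,\dots,\Omega_r$ be finite $G_K$-sets, each with at least five
elements. Assume that each action $\pi_j:G_K\to\Sym(\Omega_j)$ is
surjective and is nontrivial on $G_L$. Then there is $\sigma\in G_K$ that
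agrees with $\rho^2$ on $L$ and has no fixed point in any $\Omega_j$.
\end{lemma}

\begin{proof}
Write $A_j=\Alt(\Omega_j)$. Let $\Gamma$ be the group of elements of
$G_L$ that act by an even permutation on every $\Omega_j$. It is normal
in $G_K$ and contains the commutator subgroup of $G_L$. The group
$\pi_j(G_L)$ is a nontrivial normal subgroup of $\Sym(\Omega_j)$, so it
contains $A_j$. Since $A_j$ is perfect, $\pi_j(\Gamma)=A_j$.

Choose a set $J$ of indices such that each of the groups
$\Gamma\cap\ker\pi_j$, for $1\leq j\leq r$, occurs for exactly one
$j\in J$. Then
\begin{equation}\label{onto}
\Gamma\longrightarrow\prod_{j\in J}A_j\quad\text{is surjective.}
\end{equation}
To see this, add the factors one at a time. Suppose that $\Gamma$ maps
onto the product of the earlier factors, with kernel $\Gamma'$. If
$\pi_j(\Gamma')$ were trivial, $A_j$ would be a simple quotient of that
product. Such a quotient factors through one of the projections, so two
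indices in $J$ would have the same kernel. Hence $\pi_j(\Gamma')$ is a
nontrivial normal subgroup of $A_j$, and it equals $A_j$.

For $j\in J$, put $n=|\Omega_j|$. Choose $c_j\in A_j$ to be an $n$-cycle
if $n$ is odd, and of cycle type $(n-2,2)$ if $n$ is even. Then $c_j$ has
no fixed point. Its cycle type is preserved by every automorphism of
$A_j$. For $n\neq 6$, this is because all automorphisms come from $S_n$.
For $n=6$, it is because $(4,2)$ is the only cycle type of order $4$ in
the alternating group.

The element $\rho^2$ acts evenly on every $\Omega_j$. So by \eqref{onto}
there is $\tau\in\Gamma$ such that $\sigma=\rho^2\tau$ satisfies
$\pi_j(\sigma)=c_j$ for all $j\in J$. This $\sigma$ agrees with $\rho^2$
on $L$, and it acts evenly on all $r$ sets.

Finally, let $l$ be any index, and take $j\in J$ with
$\Gamma\cap\ker\pi_l=\Gamma\cap\ker\pi_j$. There is an isomorphism
$\theta:A_j\to A_l$ with $\pi_l=\theta\circ\pi_j$ on $\Gamma$. In
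particular $|\Omega_l|=|\Omega_j|$. For $\eta\in\Gamma$, we have
$$\pi_l(\sigma)\,\pi_l(\eta)\,\pi_l(\sigma)^{-1}
=\theta\big(\pi_j(\sigma\eta\sigma^{-1})\big)
=\theta(c_j)\,\pi_l(\eta)\,\theta(c_j)^{-1}.$$
Both $\pi_l(\sigma)$ and $\theta(c_j)$ lie in $A_l$, which has trivial
centre. Hence $\pi_l(\sigma)=\theta(c_j)$. This permutation has the cycle
type of $c_j$, so it has no fixed point.
\end{proof}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{main theorem}]
We first construct the sets $\cE_i$. Let $\cC_i$ be the finite set of
$K$-rational $\varphi_i$-periodic points, and put
$$\Sigma_i=\varphi_i^{-1}(\cC_i)\setminus\cC_i.$$
This set is finite and $G_K$-stable. Its points are preperiodic but not
periodic, because $\cC_i$ is a union of cycles.

By the hypothesis on $\cB$, we can choose a prime $\fp_0$ of good
reduction for all the maps with two further properties. No pair in $\cB$
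is periodic modulo $\fp_0$, and no point of any $\Sigma_i$ is
$\varphi_i$-periodic modulo $\tfp_0$. Let $\rho$ be a Frobenius element
at $\tfp_0$. By Lemma~\ref{local to galois}, there is a depth $n_0$ at
which $\rho^2$ obstructs all the pairs
\begin{equation}\label{base pairs}
(\varphi_i,\Sigma_i)\ \text{ for } 1\leq i\leq g,
\qquad (\psi,\{\beta\})\ \text{ for } (\psi,\beta)\in\cB.
\end{equation}
Let $L/K$ be the finite Galois extension generated by the sets
$\varphi_i^{-n_0}(\Sigma_i)$ and $\psi^{-n_0}(\beta)$. Every element of
$G_K$ that agrees with $\rho^2$ on $L$ obstructs the pairs
\eqref{base pairs} at depth $n_0$.

Define $\cE_i$ to be the set of $\varphi_i$-wandering points
$y\in\bP^1(K)$ such that either $y$ is not regular for $\varphi_i$, or
$\varphi_i^{-1}(y)\subseteq\bP^1(L)$. It is finite by
Lemma~\ref{regular}.

Now let $\cA_i$ and $\cT_i$ be as in the statement. Let $\cA_i'$ be the
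set of wandering points in $\cA_i$, and let
$$\cR_i=\{y\in\bP^1(K):\varphi_i^m(y)\in\cA_i'\text{ for some }m\geq 0\}.$$
This is a finite set of wandering points. It is disjoint from $\cE_i$ by
the hypothesis on $\cA_i$. So each $y\in\cR_i$ is regular for
$\varphi_i$, and $G_L$ acts nontrivially on the corresponding set
$\Omega_i(y)=\varphi_i^{-1}(y)\setminus\bP^1(K)$. By
Lemma~\ref{derangement}, there is $\sigma\in G_K$ that agrees with
$\rho^2$ on $L$ and has no fixed point in $\Omega_i(y)$, for any $i$ and
any $y\in\cR_i$.

\begin{claim}\label{claim}
The element $\sigma$ obstructs $(\varphi_i,\cA_i')$ at depth $|\cR_i|$.
\end{claim}

Put $n=|\cR_i|$, and suppose that $\sigma$ fixes a point $x$ with
$\varphi_i^n(x)\in\cA_i'$. The $n+1$ points
$x,\varphi_i(x),\dots,\varphi_i^n(x)$ are distinct, since $x$ is
wandering. Those that are $K$-rational lie in $\cR_i$, so at least one is
not $K$-rational. Let $\varphi_i^j(x)$ be the last such point. Then
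$j<n$, the point $y=\varphi_i^{j+1}(x)$ lies in $\cR_i$, and
$\varphi_i^j(x)\in\Omega_i(y)$. But $\sigma$ fixes $\varphi_i^j(x)$. This
contradiction proves Claim~\ref{claim}.

Choose $M\geq 1$ to be at least $n_0$ and at least every $|\cR_i|$. Apply
Lemma~\ref{galois to primes} at depth $M$ to the pairs
\eqref{base pairs} and the pairs $(\varphi_i,\cA_i')$. From the resulting
set of primes, discard the finitely many $\fp$ for which either
\begin{itemize}
\item $\varphi_i^m(\gamma)$ is congruent to a point of $\cC_i$ for some
$i$, some $\gamma\in\cT_i$, and some $0\leq m\leq M$; or
\item for some $i$, a preperiodic but nonperiodic point of $\cA_i$ is
periodic modulo $\fp$.
\end{itemize}
The first condition removes only finitely many primes because the points
of $\cT_i$ are wandering. Let $\cP$ be the set that remains, and fix
$\fp\in\cP$.

A periodic point of $\bP^1(k_\fp)$ lies in the image of $\bP^1(k_\fp)$
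under every iterate. So Lemma~\ref{galois to primes} gives (3), and it
gives (2) for the points of $\cA_i'$. The other nonperiodic points of
$\cA_i$ satisfy (2) by construction. The same lemma gives (1) for
$\alpha\in\cA_i'$.

It remains to prove (1) when $\alpha\in\cA_i$ is preperiodic. If
$\varphi_i^m(\gamma)\equiv\alpha\pmod\fp$, then the orbit of $\bar\gamma$
meets $\overline{\cC}_i$. Let $m_0$ be the first time that it does so.
Then $m_0>M$ by the choice of $\cP$. By \eqref{preimages}, the point
$\varphi_{i,\fp}^{\,m_0-1}(\bar\gamma)$ lies in $\overline{\Sigma}_i$.
It also lies in $\varphi_{i,\fp}^{\,M}(\bP^1(k_\fp))$. This contradicts
Lemma~\ref{galois to primes} and completes the proof.
\end{proof}

\section{Applications}\label{apply}

\subsection{Proofs of the results on periods}

\begin{proof}[Proof of Theorem~\ref{nicer main}]
Use part (2) of Theorem~\ref{main theorem} with $g=1$, $\cB=\emptyset$,
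and $\cA_1=\{\alpha_1,\dots,\alpha_r\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{two points}]
By \cite[Corollary~1.2]{Periods}, the point $\gamma_1$ is nonperiodic
modulo infinitely many primes. So Theorem~\ref{main theorem} applies with
$\cB=\{(\varphi,\gamma_1)\}$, and parts (2) and (3) give the first
assertion.

For the second, the canonical height satisfies
$\hat h(\varphi^m(y))=d^m\hat h(y)$, and $\hat h(y)>0$ when $y$ is
wandering. Each excluded orbit therefore contains $O(\log\log H)$ points
of multiplicative height at most $H$.
\end{proof}

\subsection{A local-global principle}

If an orbit misses a finite set, one can ask whether some prime detects
this.

\begin{cor}\label{hasse}
Let $\varphi\in K(t)$ be generic. There is a finite union
$\mathcal O\subseteq\bP^1(K)$ of forward orbits with the following
property. Let $\cA\subseteq\bP^1(K)\setminus\mathcal O$ be finite, and
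let $\cT\subseteq\bP^1(K)$ be finite. If the forward orbits of the points
of $\cT$ miss $\cA$, then they also miss $\cA$ modulo each prime in a set
of positive density.
\end{cor}

\begin{proof}
Take $\mathcal O$ to be the union of the forward orbits of the set
$\cE_1$ given by Theorem~\ref{main theorem} with $g=1$ and
$\cB=\emptyset$. Apply part (1) to $\cA$ and the wandering points of
$\cT$. Only finitely many orbit points remain to be considered: the first
$M$ iterates of the wandering points, and the orbits of the preperiodic
points of $\cT$. None of them lies in $\cA$, so only finitely many primes
need be discarded.
\end{proof}

\section{Random maps and higher dimensions}\label{higher}

Throughout this section, $N\geq 3$ is fixed and $p$ is an odd prime. Let
$F$ be a tuple of forms of degree $d$ defining an endomorphism $\Phi$ of
$\bP^N_{\bQ}$.

\subsection{Admissible primes}

Suppose that $F_0,\dots,F_N$ have no common zero in $\bP^N(\bF_p)$. We do
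allow common zeros over extensions of $\bF_p$. Then $F$ induces a
self-map $\Phi_p$ of $\bP^N(\bF_p)$, compatible with reduction from
$\bP^N(\bQ_p)$, and $\Phi_p$ has a differential at each point.

In this situation, we call $p$ \emph{admissible at} $x\in\bP^N(\bQ_p)$ if
the differential is invertible at every point of the cycle that the orbit
of $\bar x$ eventually enters. We call $p$ \emph{admissible} if the
differential is invertible at every periodic point of $\bP^N(\bF_p)$. An
admissible prime is admissible at every $x$.

The next lemma is the criterion of Bell, Ghioca, and Tucker \cite{BGT}.
We include the argument because $\Phi$ need not have good reduction.

\begin{lemma}\label{skolem}
Let $K\subseteq\bC$ be a number field with an embedding into $\bQ_p$, and
let $x\in\bP^N(K)$. If $p$ is admissible at $x$, then $\Phi$ has the
Mordell-Lang property at $x$.
\end{lemma}

\begin{proof}
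Let $V\subseteq\bP^N_{\bC}$ be closed. Expanding its equations in a basis
of $\bC$ over $K$, we may assume that they have coefficients in $K$.
After dropping finitely many iterates, we may also assume that $\bar x$
is periodic, of period $r$.

Choose affine coordinates identifying the residue disc of $x$ with
$(p\bZ_p)^N$. The denominators that occur along the cycle are units. So
$\Phi^r$ is given on this disc by power series
$X\mapsto b+AX+\cdots$ with coefficients in $\bZ_p$, where
$b\in(p\bZ_p)^N$. The reduction of $A$ is the product of the
differentials along the cycle, so $A\in\GL_N(\bZ_p)$.

The map $f(Y)=p^{-1}\Phi^r(pY)$ is then given by restricted power series,
and modulo $p$ it is an invertible affine map. Hence
$f^t(Y)\equiv Y\pmod p$ for some $t\geq 1$. For each $0\leq j<t$,
Theorem~\ref{interp} shows that the coordinates of $\Phi^{r(tn+j)}(x)$
are restricted power series in $n$. By Strassmann's theorem, each
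equation of $V$ vanishes at these points either for all $n$ or for
finitely many $n$. Applying the same argument to
$\Phi(x),\dots,\Phi^{r-1}(x)$ finishes the proof.
\end{proof}

\subsection{The random model in large degree}

Put $n=|\bP^N(\bF_p)|$, and define
$$w_p=(1-p^{-N-1})^n,\qquad \theta=\prod_{i=1}^N(1-p^{-i}).$$
Thus $w_p=1+O(1/p)$. The number $\theta=1-1/p+O(1/p^2)$ is the
probability that a random $N\times N$ matrix over $\bF_p$ is invertible.
Prescribing first-order data at finitely many points, as in the next
lemma, is modelled on Poonen's Bertini theorem \cite{PoonenBertini}.

\begin{lemma}\label{exact model}
Let $d\geq 2Np$, and choose $F$ uniformly at random modulo $p$. The forms
have no common zero in $\bP^N(\bF_p)$ with probability $w_p$. Conditional
on this event, $\Phi_p$ is uniformly distributed among all self-maps of
$\bP^N(\bF_p)$. Conditional on $\Phi_p$ as well, the differentials at the
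$n$ points are independent, and each is invertible with probability
$\theta$.
\end{lemma}

\begin{proof}
We first show that a form of degree $d$ over $\bF_p$ can have any
prescribed values and first derivatives, in affine charts, at all points
of $\bP^N(\bF_p)$. Given a point $y$, change coordinates so that
$y=[1:0:\dots:0]$, and put
$$G=X_0\prod_{i=1}^N\big(X_0^{p-1}-X_i^{p-1}\big).$$
This form has degree $e=N(p-1)+1$. It is nonzero at $y$ and vanishes at
every other point of $\bP^N(\bF_p)$. Since $d\geq 2e+1$, we may form
$$G^2X_0^{\,d-2e-1}X_i\qquad(0\leq i\leq N).$$
These forms vanish to order at least two at every other rational point,
and their first-order expansions at $y$ span all possibilities.

It follows that the values and first derivatives of $F_0,\dots,F_N$ at
the $n$ points are independent and uniformly distributed. In particular,
the vectors $F(y)\in\bF_p^{N+1}$ are independent and uniform, which gives
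the first two assertions. The differential at $y$ is a uniformly random
linear map $\bF_p^N\to\bF_p^{N+1}$, followed by the quotient by the line
through $F(y)$. This gives the third.
\end{proof}

Part (2) of the next proposition is the order of magnitude predicted in
\cite[Section~5]{Periods} under a randomness hypothesis.

\begin{proposition}\label{probabilities}
Let $d\geq 2Np$. The following estimates hold for all large $p$, with
implied constants depending only on $N$.
\begin{enumerate}
\item The density of tuples $F$ for which $p$ is admissible is
$$u_p=p^{2-N}\big(1+O(1/p)\big).$$
\item For fixed $x\in\bP^N(\bQ_p)$, the density of tuples $F$ for which
$p$ is admissible at $x$ is
$$v_p\asymp p^{1-N/2}.$$
\end{enumerate}
Neither $u_p$ nor $v_p$ depends on $d$.
\end{proposition}

\begin{proof}
Both conditions depend only on $F$ modulo $p$, so we may use
Lemma~\ref{exact model}. For $k\geq 1$, put
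$a_k=\prod_{j=1}^{k-1}(1-j/n)$. Then
\begin{equation}\label{ak}
1-\frac{k^2}{n}\;\leq\; a_k\;\leq\;\exp\Big(-\frac{k(k-1)}{2n}\Big).
\end{equation}

(1) A self-map of an $n$-element set with exactly $k$ periodic points
consists of a permutation of those points and a forest rooted at them. By
Cayley's formula, there are $\binom nk\,k!\cdot k\,n^{n-k-1}$ such maps.
So a random map has exactly $k$ periodic points with probability
$ka_k/n$; compare \cite{Harris}. Therefore
$$u_p=\frac{w_p}{n}\sum_{k\geq 1}k\,a_k\,\theta^k.$$
We have
$$\sum_{k\geq 1}k\theta^k=\frac{\theta}{(1-\theta)^2}=p^2+O(p),
\qquad
\frac1n\sum_{k\geq 1}k^3\theta^k=O(p^{4-N})=O(p).$$
Since $n=p^N(1+O(1/p))$, the estimate follows from \eqref{ak}.

(2) Let $x_0=\bar x,x_1,\dots$ be the orbit under $\Phi_p$. For
$1\leq\ell\leq k$, the probability that $x_0,\dots,x_{k-1}$ are distinct
and $x_k=x_{k-\ell}$ is $a_k/n$. So the cycle has length $\ell$ with
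probability $P_\ell=n^{-1}\sum_{k\geq\ell}a_k$, and
$$v_p=w_p\sum_{\ell\geq 1}P_\ell\,\theta^\ell.$$
By \eqref{ak}, $\sum_{k\geq 1}a_k\asymp\sqrt n$. Hence
$P_\ell\ll n^{-1/2}$ for every $\ell$. Since $p=o(\sqrt n)$, we also have
$P_\ell\gg n^{-1/2}$ for $\ell\leq p$. Both
$\sum_{\ell\leq p}\theta^\ell$ and $\sum_{\ell\geq 1}\theta^\ell$ have
order of magnitude $p$. Thus $v_p\asymp p\,n^{-1/2}$, as claimed.
\end{proof}

\subsection{The Mordell-Lang property for almost all maps}

\begin{proof}[Proof of Theorem~\ref{DML main}]
Let $S$ be the set of odd primes that split completely in $K$, and fix an
embedding $K\hookrightarrow\bQ_p$ for each $p\in S$. By the Chebotarev
density theorem, $\sum_{p\in S}1/p$ diverges. Let $S_d$ be the set of
$p\in S$ with $p\leq d/(2N)$.

Take $N=3$. By Lemma~\ref{skolem}, if $\Phi$ fails to have the
Mordell-Lang property at some point of $\bP^3(K)$, then no $p\in S_d$ is
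admissible. By the Chinese remainder theorem, the tuples with no
admissible prime in $S_d$ have density
$$\prod_{p\in S_d}(1-u_p).$$
Proposition~\ref{probabilities} gives $u_p=1/p+O(1/p^2)$, so this product
tends to $0$ as $d\to\infty$. For $K=\bQ$, it is $O(1/\log d)$ by
Mertens' theorem. This proves (1).

For (2), take $N=4$. In the same way, the maps that fail to have the
property at $x$ have upper density at most $\prod_{p\in S_d}(1-v_p)$.
Since $v_p\gg 1/p$ for large $p$, this product also tends to $0$.
\end{proof}

\begin{remark}\label{threshold}
These are the largest dimensions that this argument can reach. The series
$\sum_p u_p$ converges for $N\geq 4$, and $\sum_p v_p$ converges for
$N\geq 5$. Each $u_p$ and $v_p$ is less than $1$, so the corresponding
products stay bounded away from $0$. The cutoff at $N=5$ for a single
orbit is the one predicted in \cite{Periods}. For all orbits at once, the
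cutoff comes one dimension earlier.
\end{remark}

\section{Further questions}\label{questions}

We expect that the exceptional orbits in Theorem~\ref{nicer main} can be
omitted. They arise from the finitely many fibres whose Galois groups we
do not control. If the points of $\cE$ are simultaneously nonperiodic
modulo infinitely many primes, they can be put into $\cB$. However, doing
so enlarges the field $L$ in the proof of Theorem~\ref{main theorem}, and
this may create new exceptional points. We do not know that the process
stops.

Maps of degree at most $4$ raise a different difficulty. The Galois
groups of all their iterated fibres are solvable, and
Lemma~\ref{derangement} has no direct solvable analogue. For example, no
Galois element moves all three of $\sqrt a$, $\sqrt b$, and $\sqrt{ab}$.

\begin{question}
Does Theorem~\ref{nicer main} hold for every rational map of degree at
least $2$? Can $\cE$ always be taken to be empty?
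\end{question}

In Section~\ref{higher}, we used only the primes $p\leq d/(2N)$. To work
in a fixed degree, one would need to understand cycles modulo primes much
larger than $d$.

\begin{question}
Fix $d\geq 2$. Do the endomorphisms of $\bP^3_{\bQ}$ of degree $d$ that
have an admissible prime form a set of density $1$?
\end{question}

By Lemma~\ref{skolem}, a positive answer would give the Dynamical
Mordell-Lang Conjecture at all rational points for a density $1$ set of
endomorphisms of $\bP^3_{\bQ}$ in each degree.

\begin{thebibliography}{99}

\bibitem{BGT}
J.~P. Bell, D.~Ghioca, and T.~J. Tucker, \emph{The dynamical Mordell-Lang
problem for \'etale maps}, Amer. J. Math. \textbf{132} (2010),
1655--1675.

\bibitem{Periods}
R.~L. Benedetto, D.~Ghioca, B.~Hutz, P.~Kurlberg, T.~Scanlon, and T.~J.
Tucker, \emph{Periods of rational maps modulo primes}, Math. Ann.
\textbf{355} (2013), 637--660. Numbering refers to arXiv:1107.2816.

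\bibitem{Fa}
N.~Fakhruddin, \emph{The algebraic dynamics of generic endomorphisms of
$\bP^n$}, Algebra Number Theory \textbf{8} (2014), 587--608.

\bibitem{Faltings}
G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber
Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem{Hall}
P.~Hall, \emph{The Eulerian functions of a group}, Quart. J. Math.
\textbf{7} (1936), 134--151.

\bibitem{Harris}
B.~Harris, \emph{Probability distributions related to random mappings},
Ann. Math. Statist. \textbf{31} (1960), 1045--1062.

\bibitem{Jones}
R.~Jones, \emph{The density of prime divisors in the arithmetic dynamics
of quadratic polynomials}, J. Lond. Math. Soc. (2) \textbf{78} (2008),
523--544.

\bibitem{Muller}
P.~M\"uller, \emph{Finiteness results for Hilbert's irreducibility
theorem}, Ann. Inst. Fourier \textbf{52} (2002), 983--1015.

\bibitem{PoonenBertini}
B.~Poonen, \emph{Bertini theorems over finite fields}, Ann. of Math. (2)
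\textbf{160} (2004), 1099--1127.

\bibitem{PoonenInterp}
B.~Poonen, \emph{$p$-adic interpolation of iterates}, Bull. Lond. Math.
Soc. \textbf{46} (2014), 525--527.

\bibitem{Silverman}
J.~H. Silverman, \emph{The arithmetic of dynamical systems}, Graduate
Texts in Mathematics, vol.~241, Springer, 2007.

\bibitem{XiePlane}
J.~Xie, \emph{The dynamical Mordell-Lang conjecture for polynomial
endomorphisms of the affine plane}, Ast\'erisque \textbf{394} (2017).

\bibitem{XieFrob}
J.~Xie, \emph{Algebraic dynamics of the lifts of Frobenius}, Algebra
Number Theory \textbf{12} (2018), 1715--1748.

\bibitem{Zhang}
Y.~Zhang, \emph{On dynamical Mordell-Lang conjecture for split map},
preprint (2026), arXiv:2609.07419.

\end{thebibliography}

\end{document}
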